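\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OB}{\mathcal{O}\mathbb{B}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\ov}{\overline}
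\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Zer}{Zer}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[De Rham period rings of finite radius]{Galois and Pro-\'etale Cohomology of\\ de Rham Period Rings of Finite Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiersig showed that the ring of germs of functions at the point $\infty$ of the Fargues--Fontaine curve has the same Galois cohomology as $B_{\dR}^{+}$. We compute the Galois cohomology of the ring of functions on every Galois-stable Berkovich open subset of the space $Y$ which uniformises the curve. On open discs around $\infty$, Wiersig's theorem holds exactly up to an explicit radius, given by the ramification of the ground field. On closed discs it always fails. We also treat coefficients, as well as period structure sheaves of finite radius.
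\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

\subsubsection{Germs at infinity}
Let $k$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field $\kappa$ and absolute Galois group $G$. By Tate's theorem \cite{Tate}, the continuous cohomology of $G$ with values in $B_{\dR}$ is $k$ in degrees $0$ and $1$, and vanishes otherwise.

The ring $B_{\dR}^{+}$ is the completed local ring of the Fargues--Fontaine curve at $\infty$. Wiersig \cite{Wie} proved that Tate's answer persists for the uncompleted local ring $B_{\dR}^{\dagger,+}$ and for $B_{\dR}^{\dagger}=B_{\dR}^{\dagger,+}[1/t]$. From this he obtained the cohomology of the period structure sheaves $\OB_{\dR}^{\dagger}$ and $\OB_{\pdR}^{\dagger}$. Gao--Wang \cite{GW} extended the Galois-theoretic statement to $B_{\dR}^{\dagger,+}$-representations whose Sen weights satisfy a non-Liouville condition.

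\subsubsection{What germs forget}
These results concern a colimit over shrinking discs. They do not determine the cohomology on any one disc, and it is explained in \cite{Wie} that the method used there gives no comparison at a fixed radius. However, the radius carries arithmetic information.

\begin{example}
In $B_{\dR}^{+}$ one has $\zeta_{p^{n}}=[\epsilon^{1/p^{n}}]\exp(-t/p^{n})$. If $\xi$ generates the kernel of Fontaine's map $\theta$, this expression converges on the disc $|\xi|<p^{-n}$. Thus more ramified numbers require smaller discs.
\end{example}

Colmez \cite{ColA} showed that the radius of convergence recovers the ramification filtration in general. At the opposite extreme from germs, Colmez--Gilles--Nizio{\l} \cite{CGN} study the Galois cohomology of the ring of global functions on $Y=\Spa A_{\inf}\setminus\{p[p^{\flat}]=0\}$. This article treats all stable open subsets between the two extremes.

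\subsection{Results}

\subsubsection{Galois cohomology of discs}
Consider the following subsets of $Y$ and their rings of functions:
\begin{align*}
D^{q}&=\{|\xi|\leq p^{-q}\}, & B_{\dR}^{q,+}&=\cO(D^{q}) &&(q>1\text{ rational}),\\
D^{(q)}&=\{|\xi|<p^{-q}\}, & B_{\dR}^{(q),+}&=\cO(D^{(q)}) &&(q\geq1\text{ real}).
\end{align*}
Put $B_{\dR}^{(q)}=B_{\dR}^{(q),+}[1/t]$. The Banach rings $B_{\dR}^{q,+}$ are those of \cite{Wie}. The rings $B_{\dR}^{(q),+}$ are Fr\'echet, and differ from the Banach rings denoted $B_{\dR}^{>q,+}$ there. Both families have colimit $B_{\dR}^{\dagger,+}$.

Let $k_{0}=W(\kappa)[1/p]$. For a finite extension $L/k_{0}$, let $u(L)$ be the infimum of all $v>0$ such that the upper ramification group $G_{k_{0}}^{v}$ fixes $L$. Thus $u(L)=0$ if and only if $L/k_{0}$ is tame. Let $L^{(q)}$ be the largest subextension $L'$ of $L/k_0$ with $u(L')\leq q-1$.

\begin{introthm}\label{thmA}
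Let $q\geq1$, and let $B$ be $B_{\dR}^{(q),+}$ or $B_{\dR}^{(q)}$. Then
\[
\Ho^{i}(G,B)\cong\begin{cases}k^{(q)}&\text{if }i=0,\\ k&\text{if }i=1,\\ 0&\text{if }i\geq2.\end{cases}
\]
The map to $\Ho^{i}(G,B_{\dR})$ is the inclusion $k^{(q)}\subseteq k$ for $i=0$, and is bijective for $i\geq1$. The following are equivalent:
\begin{enumerate}
\item[(a)] $q\geq1+u(k)$;
\item[(b)] $\RG(G,B)\to\RG(G,B_{\dR})$ is an isomorphism;
\item[(c)] $\RG(G,B[\log t])\cong k$.
\end{enumerate}
In contrast, $\Ho^{1}(G,B_{\dR}^{q,+})$ is infinite-dimensional for every rational $q>1$.
\end{introthm}

Letting $q\to\infty$ gives the groups computed by Wiersig. Our proof uses neither his theorem nor the integral cohomology of $\cO_{C}(n)$ on which it rests. The statement in degree $0$ is in essence due to Colmez \cite{ColA}.

\subsubsection{Galois cohomology of stable open subsets}
Let $Z\subset Y$ be the set of zeros of $t$. For a $G$-stable open subset $U\subseteq Y$, put
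\[
\cE(U):=\varinjlim_{K}\cO(U\setminus K)^{G},
\]
where $K$ runs over the stable compact subsets of $U\setminus Z$. This is the algebra of invariant germs along the ends of $U$ and along $Z$. We will see that $Y/G$ is locally connected, so it is harmless to assume that $U/G$ is connected.

\begin{introthm}\label{thmB}
Let $U\subseteq Y$ be a nonempty stable open subset with $U/G$ connected. Then $\cO(U)^{G}$ is a finite field extension of $k_{0}$, there is a canonical isomorphism
\[
\Ho^{1}(G,\cO(U))\cong\operatorname{Hom}_{k_{0}}\big(\cE(U)/\cO(U)^{G},\,k_{0}\big),
\]
and $\Ho^{i}(G,\cO(U))=0$ for $i\geq2$. The inclusions $\cO(U)\subseteq t^{-j}\cO(U)$, $j\geq0$, induce isomorphisms on cohomology.
\end{introthm}

\begin{example}
Let $U=\{r<|[p^{\flat}]|<s\}$ contain $N<\infty$ zeros of $t$. Then $\cO(U)^{G}=k_{0}$ and $\cE(U)=k_{0}^{2}\times k^{N}$, so $\Ho^{1}$ has dimension $1+N[k:k_{0}]$. If $N=\infty$, it is infinite-dimensional. This is the case for $\{|\xi|<p^{-q}\}$ when $0<q<1$. Hence the range of $q$ in Theorem~\ref{thmA} cannot be enlarged.
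\end{example}

The proof first identifies Galois cohomology with the logarithmic de Rham cohomology of a tower of rigid curves. This principle is known. It goes back to Tate, Sen, Cherbonnier--Colmez \cite{CC} and Berger \cite{Ber}. It has been put in geometric form by Porat \cite{Por} and, over arbitrary open subsets, by Ansch\"utz--Le Bras--Rodr\'iguez Camargo--Scholze \cite{ALRS}. We give a short proof of the version that we need. Our contribution is the evaluation of this cohomology. The curves have genus zero and their holes stabilise in the tower, so that residues give a complete answer.

\subsubsection{Coefficients}
We normalise Sen weights so that the cyclotomic character has weight $1$.

\begin{introthm}\label{thmC}
\leavevmode
\begin{enumerate}
\item[(i)] Let $M$ be a de Rham representation of $G$. Let $L/k$ be a finite Galois extension over which it is semistable, $L_{0}$ the maximal unramified extension of $k_0$ in $L$, and $\mathbf{D}=D_{\mathrm{st},L}(M)$. For all $q\geq1$,
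\[
\Ho^{i}(G,M\otimes B_{\dR}^{(q)})\cong\begin{cases}(\mathbf{D}\otimes_{L_{0}}L^{(q)})^{\Gal(L/k)}&\text{if }i=0,\\ D_{\dR}(M)&\text{if }i=1,\\ 0&\text{if }i\geq2.\end{cases}
\]
\item[(ii)] Let $M$ be a finite free module over some $B_{\dR}^{q_{0},+}$ with a continuous semilinear action of $G$. Write $M^{(q)}$ and $\widehat{M}$ for its base changes to $B_{\dR}^{(q),+}$ and $B_{\dR}^{+}$. Assume that the Sen weights $\lambda_{1},\dots,\lambda_{r}$ of $M/t$ satisfy
\[
p^{-s}:=\prod_{i}\liminf_{l\to+\infty}|l+\lambda_{i}|^{1/l}>0.
\]
For $q\gg0$, the map $\Ho^{i}(G,M^{(q)})\to\Ho^{i}(G,\widehat{M})$ is bijective if $i\neq1$. If $i=1$, it is surjective and its kernel maps to zero in $\Ho^{1}(G,M^{(q+s)})$. In particular, it is bijective for all $i$ if $s=0$.
\item[(iii)] The condition $q\gg0$ cannot be dropped, even for finiteness. For $k=\QQ_{p}(p^{1/p})$ there are a character $\psi\colon G\to\ZZ_{p}^{\times}$ with $s=0$ and a number $q>1$ such that $\Ho^{1}(G,B_{\dR}^{(q),+}(\psi))$ is infinite-dimensional.
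\end{enumerate}
\end{introthm}

Degree $0$ of (i) is again in essence contained in \cite{ColA}. Part (ii) is a fixed-radius form of \cite[Theorem B]{GW}, which is its limit for $q\to\infty$. Its proof uses the descent theorem of Gao--Wang and an estimate in the style of Clark \cite{Clark}.

\subsubsection{Period structure sheaves and the Poincar\'e lemma}
Let $X$ be an affinoid over $k$, and let $f\colon X\to\TT^{d}=\Spa k\langle T_{1}^{\pm1},\dots,T_{d}^{\pm1}\rangle$ be \'etale. We assume that the toric cover $\widetilde{X}_{C}$ is affinoid perfectoid. This holds if $f$ is a composite of rational embeddings and finite \'etale maps. It also holds if $f$ has \emph{good reduction}, by which we mean that $f$ is the generic fibre of an \'etale map from an affine formal scheme to the formal torus.

In \S\ref{sec:sheaves} we define sheaves $\OB_{\dR}^{(q)}$ and $\OB_{\pdR}^{(q)}$ on $X_{\text{pro\'et}}$. They depend on $f$, and their colimits over $q$ are Wiersig's sheaves.

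\begin{introthm}\label{thmD}
There is a number $q_{f}$ such that, for all $q\geq q_{f}$,
\[
\Ho^{i}(X_{\textup{pro\'et}},\OB_{\dR}^{(q)})\cong\begin{cases}\cO(X)&\text{if }i=0,1,\\ 0&\text{if }i\geq2,\end{cases}
\qquad
\RG(X_{\textup{pro\'et}},\OB_{\pdR}^{(q)})\cong\cO(X).
\]
If $f$ has good reduction, one can take $q_{f}=1+u(k)$.
\end{introthm}

By Theorem~\ref{thmA}, this value of $q_f$ is optimal already for $X=\Spa k$.

\subsection{Notation and conventions}

\subsubsection{Ground fields and periods}
Let $C$ be a completed algebraic closure of $k$, with $|p|=p^{-1}$. Let $\chi$ be the cyclotomic character, $G_{\infty}=\ker\chi$ and $\Gamma=G/G_{\infty}$. Put
\[
x_{n}=[\epsilon^{1/p^{n}}],\qquad x=x_{0},\qquad t=\log x,\qquad \xi=(x-1)/(x_{1}-1).
\]
Generators of $\ker\theta$ differ by units, so $|\xi|=|[p^{\flat}]-p|$ on $Y$. Moreover, $\xi$ is an Eisenstein polynomial in $x_{1}-1$. Hence, on $D^{(1)}$,
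\begin{equation}\label{eq:abs}
|[p^{\flat}]|=p^{-1},\qquad|x_{1}-1|=p^{-1/(p-1)},\qquad|t|=|x-1|=p^{-1/(p-1)}|\xi|.
\end{equation}
The zeros of $t$ are the Frobenius translates of $\infty$. They are simple, fixed by $G$, and have residue field $C$.

\subsubsection{Topologies and cohomology}
Topological notions refer to Berkovich spaces, so open subsets correspond to partially proper adic opens. Affinoid means strictly affinoid. The $k_0$-linear dual is written $(-)^{\vee}$.

Group cohomology is defined by continuous cochains. For $M[1/t]$ and $M[\log t]$ we take the colimit over the pole order and the degree, where $g(\log t)=\log t+\log\chi(g)$. We use Tate's theorem in the form $\Ho^{*}(G,C)=k\oplus k\log\chi$ and $\Ho^{*}(G,C(j))=0$ for $j\neq0$. We also use the topological Mittag-Leffler lemma: if $M=\varprojlim_{i\in\mathbb{N}}M_{i}$ with Banach representations $M_{i}$ and transition maps of dense image, then
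\begin{equation}\label{eq:ML}
\RG(G,M)=\mathrm{R}\varprojlim\RG(G,M_{i}).
\end{equation}

\section{Period rings of stable affinoids}

\subsection{The cyclotomic tower}

Let $I\subset(0,1)$ be a closed interval with distinct endpoints in $p^{\QQ}$, and let $Y_{I}=\{|[\epsilon-1]|\in I\}\subset Y$. Let $F$ be the tilt of the completion of $k(\mu_{p^{\infty}})$. Let $A_{I,\infty}$ be the affinoid defined like $Y_{I}$, with $F$ in place of $C^{\flat}$. We recall two standard facts.

\begin{fact}\label{fact:perf}
Let $V\subseteq Y_{I}$ be the preimage of a rational subset $V_{\infty}\subseteq A_{I,\infty}$. Then $V/G_{\infty}=V_{\infty}$ and $\RG(G_{\infty},\cO(V))=\cO(V_{\infty})$.
\end{fact}

Indeed, after extending scalars from $\QQ_p$ to the completion of $\QQ_{p}(p^{1/p^{\infty}})$, the map $V\to V_{\infty}$ is a pro-\'etale $G_{\infty}$-torsor of affinoid perfectoid spaces \cite[\S II.1]{FS}. Its \v{C}ech complex is exact \cite[\S8]{Sch17}, and $\QQ_{p}$ is a topological direct summand of the larger field.

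\begin{fact}\label{fact:annuli}
For $n\gg0$, depending on $I$, there are closed $\Gamma$-stable subalgebras $\cO(A_{I,n})\subset\cO(A_{I,\infty})$ with the following properties.
\begin{enumerate}
\item[(i)] $A_{I,n}$ is a closed annulus over a finite unramified extension of $k_{0}$. Its coordinate does not depend on $I$, and its absolute value is a positive power of $|[\epsilon-1]|$.
\item[(ii)] $x_{n}$ defines a finite \'etale map from $A_{I,n}$ to the annulus $\{|x_{n}-1|^{p^{n}}\in I\}$ over $k_{0}$.
\item[(iii)] $\cO(A_{I,m})=\cO(A_{I,n})[x_{m}]$ for $m\geq n$, and $\cO(A_{I,\infty})=\widehat{\bigoplus}_{\alpha\in\ZZ[1/p]\cap[0,1)}\cO(A_{I,n})x_{n}^{\alpha}$.
\end{enumerate}
\end{fact}

For $k=k_{0}$ this holds because $W(\cO_{F})$ is the $(p,x-1)$-adic completion of $W(\kappa)[x^{1/p^{\infty}}]$. In general, $\cO(A_{I,n})$ is the image under $\varphi^{-n}$ of a completion of the overconvergent ring $\mathbf{B}_{k}^{\dagger,r}$. For large $r$, this is the ring of bounded functions on an annulus, and it has a basis over $\mathbf{B}_{k_{0}}^{\dagger,r}$ with unit discriminant; see \cite{CC}, \cite[\S\S1--2]{Ber} and \cite[\S\S6--8]{ColB}. Using the trace form, one sees that this basis gives a basis of $\cO(A_{I,\infty})$ over its analogue for $k_{0}$. So (ii) and (iii) follow by base change.

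\subsection{Stable affinoids}

\begin{defn}
A \emph{stable affinoid} is the preimage $V\subset Y$ of a nonempty $\Gamma$-stable affinoid subdomain $V_{n}$ of the open annulus inside some $A_{I,n}$. For $n\leq m\leq\infty$, we write $V_{m}$ for the preimage of $V_{n}$ in $A_{I,m}$. We write $V\Subset V'$ if $V$ lies in the interior of $V'$. A stable subset of $Y$ is \emph{$G$-connected} if its quotient by $G$ is connected.
\end{defn}

We enlarge $I$ and $n$ freely. If $V\Subset V'$, then $V_m$ lies in the interior of $V'_m$, because $Y_I\to A_{I,m}$ is closed and surjective. By \cite{FM}, a finite union of affinoid subdomains of an annulus is a rational subdomain. Hence $V$ is rational in $Y_{I}$, and
\begin{equation}\label{eq:decomp}
\cO(V_{\infty})=\widehat{\bigoplus}_{\alpha\in\ZZ[1/p]\cap[0,1)}\cO(V_{n})x_{n}^{\alpha}.
\end{equation}
Rational subdomains have finite $\Gamma$-orbits, and $Y_{I}/G_{\infty}=\varprojlim A_{I,n}$. Therefore every compact subset of a stable open $U$ lies in the interior of a stable affinoid $V\subset U$.

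Let $\mathbf{C}$ be the completion of an algebraic closure $\ov{k}_{0}$ of $k_{0}$, regarded as a field of coefficients. The group $\Pi=\Gamma\times\Gal(\ov{k}_{0}/k_{0})$ acts on $\ov{V}_{n}:=V_{n}\hot_{k_{0}}\mathbf{C}$. For a finite $\Pi$-set $S$, let $\Lambda(S)$ be the finite \'etale $k_{0}$-algebra of equivariant maps $S\to\ov{k}_{0}$. It is a field if $S$ is transitive. The pairing $\sum_{s}\phi(s)\phi'(s)$ on $\Lambda(S)$ is perfect.

We call $n$ \emph{good} for $V$ if $\pi_{0}(\ov{V}_{m})\to\pi_{0}(\ov{V}_{n})$ is bijective for all $m\geq n$.

\begin{lem}\label{lem:good}
\leavevmode
\begin{enumerate}
\item[(i)] All large $n$ are good for $V$.
\item[(ii)] Let $V\subseteq V'$ be defined at level $n$, and suppose that every component of $\ov{V}'_{n}$ meets $\ov{V}_{n}$. If $n$ is good for $V$, it is good for $V'$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $\ov{V}_{m}\to\ov{V}_{n}$ is the Kummer cover which extracts a $p^{m-n}$th root of $x_{n}$. The number of components above a component $c$ is the largest $p^{j}\leq p^{m-n}$ such that $x_{n}=g^{p^{j}}$ with $g\in\cO(c)$. Here $|g|=1$ on $c$. Applying the bounded derivation $\partial=d/dx_{n}$ gives $1\leq p^{-j}\|\partial\|$. So $j$ is bounded, which proves (i). For (ii), a finite \'etale cover of a connected space is connected once its restriction to a nonempty subspace is.
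\end{proof}

By (i), $V/G=\varprojlim\ov{V}_{n}/\Pi$ has finitely many components. They correspond to the $\Pi$-orbits in $\pi_{0}(\ov{V}_{n})$ for good $n$, and their preimages are stable affinoids. In particular, $Y/G$ is locally connected.

\subsection{Decompletion}

Let $N$ be a finite free $\cO(V_{n})$-module with a continuous semilinear action of $\Gamma$. We norm it using a basis and the supremum norm. The operator norm $\|\gamma-1\|$ on $N$ tends to $0$ as $\gamma\to1$, because this can be checked on the basis and on finitely many affinoid generators of $\cO(V_{n})$. By Fact~\ref{fact:annuli}(ii), $dt=p^{n}dx_{n}/x_{n}$ is a basis of $\Omega^{1}(V_{n})$.

\begin{prop}\label{prop:decomp}
Let $\gamma\in\Gamma$ be such that $e:=v_{p}(\chi(\gamma)-1)$ satisfies $2\leq e<\infty$.
\begin{enumerate}
\item[(i)] Suppose $\|\gamma-1\|<\delta:=\min_{V_{n}}|x_{n}-1|$. Then, for all $m\geq n+e$,
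\[
\RG(\Gamma,N\otimes\cO(V_{m}))\xrightarrow{\ \sim\ }\RG(G,N\otimes\cO(V)).
\]
\item[(ii)] Suppose $\|\gamma-1\|\leq p^{-2}$. Then $\nabla=\log\gamma/\log\chi(\gamma)$ is a connection on $N$ with respect to $t\,d/dt$. The group $\Gamma$ acts on its kernel and cokernel through a finite quotient, and
\[
\Ho^{0}(\Gamma,N)=(\ker\nabla)^{\Gamma},\qquad\Ho^{1}(\Gamma,N)=(\coker\nabla)^{\Gamma},\qquad\Ho^{i}(\Gamma,N)=0\quad(i\geq2).
\]
\end{enumerate}
\end{prop}

\begin{proof}
The subgroup $\gamma^{\ZZ_{p}}\cong\ZZ_{p}$ is open in $\Gamma$. Its cohomology is computed by $\gamma-1$, and that of $\Gamma$ is obtained by taking invariants.

(i) This is the usual argument for the invertibility of $\gamma-1$ on the kernel of a normalised trace, as in \cite{CC}. For $j>n$ put $N_{j}=\bigoplus_{a}Nx_{j}^{a}$, where $0<a<p^{j-n}$ and $p\nmid a$. By \eqref{eq:decomp}, $\widehat{\bigoplus}_{j>m}N_{j}$ is a $\Gamma$-stable complement of $N\otimes\cO(V_{m})$ in $N\otimes\cO(V_{\infty})$. The element $\gamma$ acts isometrically on it.

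For $j>m$, put $\gamma_{j}=\gamma^{p^{j-n-e}}$. Then $\chi(\gamma_{j})=1+p^{j-n}b$ with $b\in\ZZ_{p}^{\times}$. For $v\in N$ we find
\[
(\gamma_{j}-1)(vx_{j}^{a})=\big((x_{n}^{ab}-1)\gamma_{j}(v)+(\gamma_{j}-1)v\big)x_{j}^{a}.
\]
On $V_n$ we have $|x_{n}^{ab}-1|=|x_{n}-1|\geq\delta$, whereas $\|\gamma_{j}-1\|<\delta$ on $N$. Hence $\gamma_{j}-1$ has an inverse of norm at most $\delta^{-1}$ on $N_{j}$. So does $\gamma-1$, because $(\gamma_{j}-1)/(\gamma-1)$ is a sum of powers of $\gamma$. The complement is therefore acyclic, and Fact~\ref{fact:perf} finishes the proof.

(ii) The logarithm of an automorphism close to $1$ satisfies the Leibniz rule. The underlying derivation sends $t$ to $t$, so it is $t\,d/dt$. Finally, $\gamma-1$ is the product of $\nabla$ and an invertible operator which commutes with it.
\end{proof}

\begin{cor}\label{cor:dR}
Let $V$ be a stable affinoid. Then $\Ho^{i}(G,\cO(V))=0$ for $i\geq2$, and for $n\gg0$
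\[
\cO(V)^{G}=\Lambda(\pi_{0}\ov{V}_{n}),\qquad\Ho^{1}(G,\cO(V))=\big(t^{-1}\Omega^{1}(V_{n})/d\cO(V_{n})\big)^{\Gamma}.
\]
The first formula holds for every good $n$. The second sends a cocycle $\beta\colon\Gamma\to\cO(V_{n})$ to $\frac{\beta(\gamma)}{\log\chi(\gamma)}\frac{dt}{t}$, for any $\gamma\neq1$ close to $1$. Both are compatible with increasing $n$ and shrinking $V$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:decomp} and the formula $dg=\nabla(g)\,dt/t$. The class of the form does not depend on $\gamma$, since $\beta(\gamma^{l})\equiv l\beta(\gamma)$ modulo the image of $\gamma-1$. This gives the compatibilities.
\end{proof}

\subsection{Residues}

Each component $c$ of $\ov{V}_{n}$ lies in an annulus over $\mathbf{C}$. It is thus the complement in $\PP^{1}$ of finitely many disjoint open discs, its \emph{holes}. There is at least one. Let $\Hol(V_{n})$ be the set of pairs $(c,h)$, where $h$ is a hole of $c$. Let $\Zer(V_{n})$ be the set of zeros of $t$ on $\ov{V}_{n}$, and put
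\[
S(V_{n})=\Hol(V_{n})\sqcup\Zer(V_{n}).
\]
The holes correspond to the tangent directions along which one leaves $\ov{V}_{n}$ inside the ambient annuli. Hence $\Pi$ acts on $S(V_{n})$, and there are natural maps $S(V_{n+1})\to S(V_{n})$.

A form $\omega\in t^{-1}\Omega^{1}(c)$ has a residue at each zero of $t$, and also at each hole $h$ \cite[\S2.3]{FvdP}. The latter is continuous in $\omega$. For a rational form it is the sum of the residues at the points of $h$, or equivalently the residue along a thin annulus at the edge of $h$. It is therefore independent of coordinates, vanishes on exact forms, and is multiplied by the local degree under a finite pullback. As $V_{n+1}\to V_{n}$ has degree $p$, the pairing
\begin{equation}\label{eq:pairing}
\langle\omega,\phi\rangle=p^{-n}\sum_{s\in S(V_{n})}\phi(s)\res_{s}\omega,\qquad\omega\in t^{-1}\Omega^{1}(V_{n}),\quad\phi\in\Lambda(S(V_{n})),
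\end{equation}
does not change when $\omega$ and $\phi$ are pulled back to level $n+1$.

\begin{prop}\label{prop:res}
For $n\gg0$, the pairing \eqref{eq:pairing} defines a surjection
\[
\Res_{V}\colon\Ho^{1}(G,\cO(V))\to\big(\Lambda(S(V_{n}))/\cO(V)^{G}\big)^{\vee}.
\]
A class in its kernel restricts to zero on every stable affinoid $V''\Subset V$.
\end{prop}

\begin{proof}
Choose a $\ov{k}_{0}$-point in each hole. By the Mittag-Leffler decomposition \cite[\S2.2]{FvdP}, every $\omega\in t^{-1}\Omega^{1}(c)$ can be written as $\omega_{0}+\sum_{h}\omega_{h}$. Here $\omega_{0}$ is rational, with at most simple poles at the chosen points and at the zeros of $t$, and $\omega_{h}$ is holomorphic on the closed disc $\PP^{1}\setminus h$.

The forms $\omega_{h}$ have no residues. Hence the families of residues which occur are those with sum zero on each component. Averaging over finite quotients of $\Gal(\ov{k}_{0}/k_{0})$ and of $\Gamma$ shows that every such family in $\Lambda(S(V_{n}))$ comes from a class in $\Ho^{1}(G,\cO(V))$. These families form the annihilator of $\Lambda(\pi_{0}\ov{V}_{n})=\cO(V)^G$. This proves the first assertion.

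A class in the kernel has no residues, at level $n$ or at any higher level. So $\omega_{0}=0$. Removing the boundary point from $\PP^{1}\setminus h$ leaves a disjoint union of open discs, on which $\omega_{h}$ has a primitive. Since $\ov{V}''_{n}$ avoids these boundary points, $\omega$ is exact on $\ov{V}''_{n}$. A continuous $k_{0}$-linear projection $\mathbf{C}\to k_{0}$ shows that it is exact on $V''_{n}$.
\end{proof}

The kernel of $\Res_{V}$ is never zero:

\begin{prop}\label{prop:closed}
For every stable affinoid $V$, the space $\Ho^{1}(G,\cO(V))$ is non-Hausdorff and infinite-dimensional over $k_0$.
\end{prop}

\begin{proof}
Take $n\gg0$. The reduction of $\cO(V_{n})$ is a one-dimensional $\kappa$-algebra of finite type, on which $\Gamma$ acts through a finite quotient. So there is a power-bounded $g\in\cO(V_{n})$ whose reduction is invariant and not algebraic over $\kappa$. By compactness, $\sup_{\gamma}|\gamma g-g|<1$. Hence $\sup_{\gamma}|\gamma(g^{p^{j}})-g^{p^{j}}|\to0$.

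On the other hand, $g^{p^{j}}$ has distance $1$ from $\cO(V)^{G}$, whose elements are algebraic over $k_{0}$. By the open mapping theorem, the coboundaries are not closed in the Banach space of $1$-cocycles. The same theorem shows that an operator whose image has finite codimension has closed image.
\end{proof}

\section{The Galois cohomology of $\cO(U)$}\label{sec:opens}

\subsection{Overview of the proof of Theorem~\ref{thmB}}\label{subsec:overview}

Fix $U$ as in Theorem~\ref{thmB}. We exhaust it by stable affinoids. Along an exhaustion, the kernels of the maps $\Res_{V}$ disappear. It remains to describe their targets without reference to the tower (\S\ref{subsec:germs}) and to justify the passage to the limit (\S\ref{subsec:exh}).

Since $U/G$ is connected, the $G$-connected stable affinoids in $U$ form a directed set, and their interiors cover $U$. For two of them, $V\subseteq V'$, the map $\pi_{0}(\ov{V}_{n})\to\pi_{0}(\ov{V}'_{n})$ is a map of transitive $\Pi$-sets, hence surjective. Choose $V^{0}$ for which $\#\pi_{0}(\ov{V}^{0}_{n})$, with $n\gg0$, is minimal. Let $\cV$ be the set of those which contain $V^{0}$.

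Within $\cV$, the maps on $\pi_{0}$ are bijective for $n\gg0$. By Corollary~\ref{cor:dR},
\begin{equation}\label{eq:H0}
\cO(U)^{G}=\cO(V)^{G}\qquad\text{for all }V\in\cV,
\end{equation}
and this is a finite field extension of $k_{0}$.

\subsection{Invariant germs}\label{subsec:germs}

Let $V\Subset V'$ be in $\cV$, and let $n\gg0$. Each component $c'$ of $\ov{V}'_{n}$ contains exactly one component $c$ of $\ov{V}_{n}$. For each hole $h$ of $c$, the set $c'\cap h$ is nonempty. It is connected because $\PP^{1}$ is a tree. Thus
\begin{equation}\label{eq:holes}
\pi_{0}(\ov{V}'_{n}\setminus\ov{V}_{n})=\Hol(V_{n}).
\end{equation}
Define $\pr\colon S(V'_{n})\to S(V_{n})$ as follows. A zero of $t$ in $c$ maps to itself. Any other zero in $c'$, and any hole of $c'$, maps to the hole of $c$ which contains it. In terms of \eqref{eq:holes}, a hole maps to the component containing its boundary point. So $\pr$ is equivariant and compatible with changing $n$. For $\omega\in t^{-1}\Omega^{1}(V'_{n})$ we have
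\begin{equation}\label{eq:push}
\res_{s}(\omega|_{V_{n}})=\sum_{\pr(s')=s}\res_{s'}\omega.
\end{equation}
This is clear for rational forms, and follows in general by density.

\begin{lem}\label{lem:germs}
Let $V\in\cV$. For $n\gg0$, the map $\Hol(V_{n+1})\to\Hol(V_{n})$ is bijective, and
\[
\Lambda(\Hol(V_{n}))=\cO(U\setminus V)^{G},\qquad\Lambda(\Zer(V_{n}))=\prod_{z\in Z\cap V}\cO_{Y,z}^{G}.
\]
Each $\cO_{Y,z}^{G}$ is isomorphic to $k$. Moreover, $\cE(U)=\varinjlim_{V\in\cV}\Lambda(S(V_{n}))$, with $n\gg0$ and transition maps $\pr^{*}$.
\end{lem}

\begin{proof}
Fix $V'\Supset V$ in $\cV$ and a large level $n_{0}$. Choose a stable affinoid $Q^{0}\subset V'\setminus V$ such that $\ov{Q}^{0}_{n_{0}}$ meets every component in \eqref{eq:holes}. The transition maps are finite \'etale, so $\pi_{0}(\ov{Q}^{0}_{n})\to\Hol(V_{n})$ is surjective for all $n\geq n_{0}$. By Lemma~\ref{lem:good}(i), the sets $\Hol(V_{n})$ have bounded size. The surjections between them are therefore eventually bijective.

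Let $K\subset U\setminus V$ be a stable compact set containing $Q^{0}$. Enlarge $V'$ so that it contains $K$, and take $n\gg0$, in particular good for $Q^{0}$. In each $c'\cap h$, choose a connected affinoid which contains all points of $c'\cap h$ above the image of $K$. The union of all their $\Pi$-translates descends to a stable affinoid $Q$ with
\[
K\subseteq Q\subset V'\setminus V,\qquad\pi_{0}(\ov{Q}_{n})=\Hol(V_{n}).
\]
By Lemma~\ref{lem:good}(ii), $n$ is good for $Q$, so $\cO(Q)^{G}=\Lambda(\Hol(V_{n}))$. The limit over $K$ gives the first formula.

The stalk $\cO_{Y,z}$ is henselian with residue field $C$, so it contains a copy of $k$ fixed by $G$. By Corollary~\ref{cor:dR}, $\cO_{Y,z}^{G}$ is a union of fields. Evaluation at $z$ therefore identifies it with $C^{G}=k$. The same corollary shows that these germs are defined at a finite level. So for $n\gg0$ the residue field $E$ of the image of $z$ in $V_{n}$ satisfies $k\subseteq E\subset C$, and $E^{\Gamma}=k$. This gives the second formula.

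In the definition of $\cE(U)$ it suffices to use the sets $K$ obtained from some $V\in\cV$ by removing small stable open neighbourhoods of the points of $Z\cap V$. The last assertion follows.
\end{proof}

\subsection{Exhaustions}\label{subsec:exh}

\begin{lem}\label{lem:exh}
There is a cofinal sequence $V^{1}\Subset V^{2}\Subset\cdots$ in $\cV$ such that each map $\cO(V^{i+1})\to\cO(V^{i})$ has dense image.
\end{lem}

\begin{proof}
We first show that $U$ is $\sigma$-compact. Take $I$ and $n$ large. The points of the open annulus in $A_{I,n}$ whose whole fibre lies in $U$ form an open set. Let $U_{I,n}$ be the union of its components which meet $V^{0}_{n}$; there are finitely many. Connected open subsets of the Berkovich line are $\sigma$-compact \cite[Chapter 7]{BR}, hence so is $U_{I,n}$. Each $V\in\cV$ lies in the preimage of one of these countably many sets, which proves the claim.

Given $V\in\cV$, consider the holes $(c,h)$ such that $h\subset c'$ for some $V'\Supset V$ in $\cV$. They are the holes outside $\pr(\Hol(V'_n))$, so this condition does not depend on $n\gg0$. One $V'$ works for all of them, by Lemma~\ref{lem:germs}. Filling in these holes gives another member of $\cV$, which has no such holes.

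We can therefore choose a cofinal sequence such that every hole of $V^{i}_{n}$ contains a hole of $V^{i+1}_{n}$, for $n\gg0$. By Runge's theorem \cite[\S2.2]{FvdP}, $\cO(V^{i+1}_{n})\to\cO(V^{i}_{n})$ has dense image. The same follows for $\cO(V^{i+1})\to\cO(V^{i})=\cO(V^{i+1})\hot_{\cO(V^{i+1}_{n})}\cO(V^{i}_{n})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

Fix a sequence as in Lemma~\ref{lem:exh}. The system $\Ho^{0}(G,\cO(V^{i}))$ is constant by \eqref{eq:H0}. By Proposition~\ref{prop:res} and \eqref{eq:push}, the system $\Ho^{1}(G,\cO(V^{i}))$ surjects onto the system of finite-dimensional spaces $(\Lambda(S(V^{i}_{n}))/\cO(U)^{G})^{\vee}$, and the transition maps between the kernels are zero. There is no higher cohomology. Hence all $\mathrm{R}^{1}\varprojlim$ terms in \eqref{eq:ML} vanish. We get $\Ho^{j}(G,\cO(U))=0$ for $j\geq2$, and Lemma~\ref{lem:germs} gives
\[
\Ho^{1}(G,\cO(U))=\varprojlim_{i}\big(\Lambda(S(V^{i}_{n}))/\cO(U)^{G}\big)^{\vee}=\big(\cE(U)/\cO(U)^{G}\big)^{\vee}.
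\]
For $j\geq1$, the quotient $t^{-j}\cO(V^{i})/t^{1-j}\cO(V^{i})$ is a finite product of copies of $C(-j)$, so it is acyclic. Another application of \eqref{eq:ML} proves the last assertion. \qed

\section{The Galois cohomology of $B_{\dR}^{(q)}$}

We deduce Theorem~\ref{thmA} from Theorem~\ref{thmB}. This requires the shape of $D^{q}$ at finite level, and a description of the algebraic numbers in $B_{\dR}^{(q),+}$.

\subsection{Discs at finite level}

\begin{lem}\label{lem:disc}
Let $q>1$ be rational. Then $D^{q}$ is a stable affinoid, and $Z\cap D^{q}=\{\infty\}$. For $n\gg0$, the components of $\ov{D}^{q}_{n}$ are closed discs, which $\Gal(\ov{k}_{0}/k_{0})$ permutes transitively.
\end{lem}

\begin{proof}
By \eqref{eq:abs}, $|[\epsilon-1]|$ is constant on $D^{(1)}$. This gives $Z\cap D^{q}=\{\infty\}$. Choose $I$ with this constant value in its interior. The condition $|\xi|\leq p^{-q}$ then defines a $\Gamma$-stable affinoid $D^{q}_{n}\subset A_{I,n}$.

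The open subset $\{|\xi|<p^{-1}\}$ of the annulus has constant radius, so it misses the skeleton. Thus $\ov{D}^{q}_{n}$ lies in a disjoint union of open discs on which $\xi$ is holomorphic. By the maximum principle, its components are closed discs.

Each of them contains a zero of $\xi$, since otherwise $|\xi|$ would be constant on a slightly larger disc. The only zero of $\xi$ in $A_{I,n}$ is the image of $\infty$. This proves transitivity.
\end{proof}

Applying the lemma to all finite extensions $L/k$ shows that $D^{q}=\varprojlim_{L}D^{q}/G_{L}$ is connected. The ring $B_{\dR}^{q,+}$ is regular and noetherian \cite{Ked}, so it is a domain and embeds into $B_{\dR}^{+}$. The same then holds for $B_{\dR}^{(q),+}$.

\subsection{Algebraic numbers}

The elements of $B_{\dR}^{(q),+}$ which are algebraic over $k_{0}$ form a field. The map $\theta$ identifies it with a subfield $\Omega_{q}$ of $\ov{k}$. This subfield is Galois over $k_{0}$, because $G_{k_{0}}$ acts on $B_{\dR}^{(q),+}$, and it contains all unramified extensions. The next result is in essence in \cite{ColA}. We include a proof in order to fix the normalisation.

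\begin{prop}\label{prop:ram}
A finite extension $L/k_{0}$ lies in $\Omega_{q}$ if and only if $q\geq1+u(L)$.
\end{prop}

\begin{proof}
We may assume that $L/k_{0}$ is Galois and ramified. Let $\pi$ be a uniformiser of $L$, and $P$ its Eisenstein polynomial over the maximal unramified subextension $L_{0}$. Put $\delta=\min|\sigma\pi-\pi|$, where $1\neq\sigma\in\Gal(L/L_{0})$. The formula for the Herbrand function \cite[IV, \S3, Lemma 3]{Serre} gives
\[
\delta\,|P'(\pi)|=p^{-1-u(L)}.
\]
Choose $z\in A_{\inf}$ with $\theta(z)=\pi$ which is fixed by $\Gal(\ov{k}/L(\mu_{p^{\infty}}))$. This is possible because the completion of $L(\mu_{p^{\infty}})$ is perfectoid. The element $P(z)\in\ker\theta$ is congruent to $z^{\deg P}$ modulo $p$, and this reduction has absolute value $p^{-1}$ in $C^{\flat}$. So $P(z)$ generates $\ker\theta$, and $|P(z)|=|\xi|$ on $Y$.

Suppose $q\geq1+u(L)$. Consider the open subset $\{|P(w)|<\delta|P'(\pi)|\}$ of the affine line over $L_{0}$. Over $L$ it is the disjoint union of the discs $|w-\sigma\pi|<\delta$. The function which equals $\sigma\pi$ on the disc around $\sigma\pi$ descends to $L_{0}$, and it is a root of $P$. Its pullback along $z$ is a root of $P$ in $B_{\dR}^{(q),+}$. Hence $L\subseteq\Omega_{q}$.

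Conversely, suppose $L\subseteq\Omega_{q}$, and let $q'>q$ be rational. For $\sigma\neq1$, the function $z-\sigma\pi$ divides $P(z)$ and does not vanish at $\infty$. It is therefore a unit on $D^{q'}$. Now take $L$ as the ground field. Then $z-\sigma\pi$ lies in $\cO(D^{q'}_{\infty})$. By density, it has the same absolute value as a unit of some $\cO(D^{q'}_{n})$. Units on a disc have constant absolute value, so Lemma~\ref{lem:disc} gives $|z-\sigma\pi|=|\pi-\sigma\pi|$ on $D^{q'}$.

It follows that $|z-\pi|\leq\delta$, and so $|\xi|=|P(z)|\leq p^{-1-u(L)}$ on $D^{q'}$. But $|\xi|$ takes the value $p^{-q'}$ on the boundary of $D^{q'}$. Thus $q'\geq1+u(L)$ for all rational $q'>q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{subsec:proofA}

We apply Theorem~\ref{thmB} to $U=D^{(q)}$. It gives the vanishing in degrees $i\geq2$, and reduces us to $B=B_{\dR}^{(q),+}$. It also shows that invariants are algebraic. So $B^{G}=\Omega_{q}\cap k=k^{(q)}$ by Proposition~\ref{prop:ram}.

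The $D^{q'}$ with $q'>q$ rational and close to $q$ are cofinal in $\cV$. Each of their geometric components has one hole. Hence $\cE(U)=B^{G}\times k$, and the residue at $\infty$ is an isomorphism $\Ho^{1}(G,B)\to k$. By Corollary~\ref{cor:dR}, the residue of a cocycle $\beta$ is $a=\theta(\beta(\gamma))/\log\chi(\gamma)$. This says that $\beta$ maps to $a\log\chi$ in $\Ho^{1}(G,C)$. Since $\Ho^{1}(G,C)=\Ho^{1}(G,B_{\dR}^{+})=\Ho^{1}(G,B_{\dR})$, we have the claim in degree $1$, and the equivalence of (a) and (b).

Next, filter $B[\log t]$ by degree. In the resulting spectral sequence, the differential from degree $l$ to degree $l-1$ is $l$ times the cup product $\log\chi\colon\Ho^{0}(G,B)\to\Ho^{1}(G,B)$. This cup product is the inclusion $k^{(q)}\subseteq k$. So $\Ho^{0}(G,B[\log t])=k^{(q)}$, and the higher cohomology vanishes if $k^{(q)}=k$. Thus (a) and (c) are equivalent.

The assertion on $B_{\dR}^{q,+}$ is Proposition~\ref{prop:closed}. \qed

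\section{Galois cohomology with coefficients}

\subsection{Proof of Theorem~\ref{thmC}(i)}

The field $L$ exists by the $p$-adic monodromy theorem \cite{Ber}. On $D^{(1)}$ the functions $\xi^{l}/l!$ are bounded by $1$, and the series $\log([p^{\flat}]/p)$ converges. This gives an equivariant map $B_{\mathrm{st}}\to B_{\dR}^{(q)}$, and hence an equivariant isomorphism $M\otimes B_{\dR}^{(q)}\cong\mathbf{D}\otimes_{L_{0}}B_{\dR}^{(q)}$. Therefore
\[
\Ho^{i}(G,M\otimes B_{\dR}^{(q)})=\big(\mathbf{D}\otimes_{L_{0}}\Ho^{i}(G_{L},B_{\dR}^{(q)})\big)^{\Gal(L/k)}.
\]
Now use Theorem~\ref{thmA} over $L$, and the identity $(\mathbf{D}\otimes_{L_{0}}L)^{\Gal(L/k)}=D_{\dR}(M)$. \qed

\subsection{Proof of Theorem~\ref{thmC}(ii)}

\emph{Step 1: a reduction.} Choose $l_{0}\geq0$ such that $l+\lambda_{i}\neq0$ for all $i$ and all integers $l\geq l_{0}$. Then $t^{l_{0}}\widehat{M}$ is acyclic by Sen's theory \cite{Sen}, and $M^{(q)}/t^{l_{0}}=\widehat{M}/t^{l_{0}}$. By the long exact sequence, it suffices to prove the following for $q\gg0$: the cohomology of $t^{l_{0}}M^{(q)}$ is concentrated in degree $1$, and it maps to zero in that of $t^{l_{0}}M^{(q+s)}$. We replace $M$ by $t^{l_{0}}M$, which does not change $s$, and so assume $l_{0}=0$.

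\emph{Step 2: uniform decompletion.} By \cite[Theorem A]{GW}, every finite free continuous representation of $G$ over $B_{\dR}^{\dagger,+}$ is the base change of a representation of $\Gamma$ over $\varinjlim_{m,j}k(\mu_{p^{m}})\langle t/p^{j}\rangle$. The group $\Gamma$ is topologically finitely generated. So, after increasing $q_{0}$, the module $M$ has a basis in which the action is given by a continuous cocycle $\gamma\mapsto P_{\gamma}$ on $\Gamma$ with values in some $\mathrm{GL}_{r}(\cO(D^{q_{0}}_{n}))$.

Let $E_{m}$ be the residue field of the image of $\infty$ at level $m$. The function $t$ is a local coordinate at this point. By \eqref{eq:abs}, for fixed $m$ and $q\gg0$, the affinoid $D^{q}_{m}$ is the disc
\[
|t|\leq\rho_{q}:=p^{-q-1/(p-1)}
\]
over $E_{m}$. If $\gamma$ fixes $E_{m}$, the norm of $\gamma-1$ on $\cO(D^{q}_{m})^{r}$ is then at most $\max(|\chi(\gamma)-1|,\|P_{\gamma}-1\|_{D^{q_0}})$. This bound is independent of $q$.

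We use this first at level $n$. It shows that Proposition~\ref{prop:decomp}(i) applies with one $m$ for all large $q$. We then use it at level $m$, where Proposition~\ref{prop:decomp}(ii) applies with one $\gamma$ for all large $q$. Together with \eqref{eq:ML}, we get
\[
\Ho^{i}(G,M^{(q)})=\Ho^{i}\big(\cO(|t|<\rho_{q})^{r}\xrightarrow{\ \nabla\ }\cO(|t|<\rho_{q})^{r}\big)^{\Gamma}\qquad(q\gg0).
\]
Here $\nabla=t\,d/dt+\sum_{j\geq0}A_{j}t^{j}$ has convergent coefficients over $E_{m}$, and $A_{0}$ has eigenvalues $\lambda_{1},\dots,\lambda_{r}$.

\emph{Step 3: the estimate.} The equation $\nabla v=g$ has a unique formal solution, given by
\[
(l+A_{0})v_{l}=g_{l}-\sum_{j<l}A_{l-j}v_{j}.
\]
In particular, $\nabla$ is injective. Put $a_{i,l}=\max(1,|l+\lambda_{i}|^{-1})$. By Cramer's rule, there is a $b\geq1$ such that $\|(l+A_{0})^{-1}\|\leq b\prod_{i}a_{i,l}$ for $l\geq0$ and $\|A_{j}\|\leq b^{j}$ for $j\geq1$. Induction on $l$ gives
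\[
|v_{l}|\leq\max_{j\leq l}\ b^{2(l-j)+1}|g_{j}|\prod_{i=1}^{r}\prod_{\nu=j}^{l}a_{i,\nu}.
\]
Suppose that $\nu_{0}$ minimises $|\nu+\lambda_{i}|$ for $j\leq\nu\leq l$. Then $|\nu+\lambda_{i}|\geq|\nu-\nu_{0}|$ in this range. So the product of the $a_{i,\nu}$ with $\nu\neq\nu_{0}$ is at most $|(\nu_{0}-j)!\,(l-\nu_{0})!|^{-1}\leq p^{l-j}$. For $\rho\leq b^{-2}p^{-r}$ we obtain
\[
|v_{l}|\rho^{l}\leq b\,e_{l}\sup_{j}|g_{j}|\rho^{j},\qquad\text{where }e_{l}=\prod_{i}\max_{\nu\leq l}a_{i,\nu}.
\]
We have $\limsup e_{l}^{1/l}\leq p^{s}$. Thus, for $q\gg0$, if $g$ converges on $|t|<\rho_{q}$, then $v$ converges on $|t|<\rho_{q+s}$. \qed

\subsection{Proof of Theorem~\ref{thmC}(iii)}

The idea is that the edge of a large disc only sees the trace of the Sen weight. Let $k=\QQ_{p}(p^{1/p})$, so that $k^{(1)}=\QQ_{p}$.

\emph{Step 1: a character which is trivial near the edge.} The space $\Ho^{1}(G,\QQ_{p})$ has dimension $p+1$. The kernel of its map to $\Ho^{1}(G,C)$ is the line of unramified classes \cite{Tate}. This map is therefore surjective. Choose a homomorphism $\eta\colon G\to\QQ_{p}$ with class $a\log\chi$, where $a\neq0$ and $\Tr_{k/\QQ_{p}}a=0$. Note that $a\notin\QQ_{p}$.

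Apply \S\ref{subsec:overview} to $U=D^{(1)}$, and choose rational numbers $1<q_{0}<\dots<q_{6}$ such that all $D^{q_{i}}$ lie in $\cV$. Let $n\gg0$. The residues of $\eta$ at the holes of $D^{q_{0}}_{n}$ form an element of $\cO(D^{q_{0}})^{G}=\QQ_{p}$, so they are all equal. Their sum is $-\Tr_{E_{n}/\QQ_{p}}a=0$. Hence they vanish.

The geometric components of $D^{q_{0}}\setminus D^{(q_{5})}$ at level $n$ are annuli without zeros of $t$. So all residues of $\eta$ vanish there. By Proposition~\ref{prop:res}, $\eta(g)=gh-h$ for a function $h$ on $V=D^{q_{1}}\setminus D^{(q_{4})}$. After multiplying $\eta$, $h$ and $a$ by a power of $p$, the series $\exp(h)$ converges. It trivialises the character $\exp(\eta)$ over $V$.

\emph{Step 2: a Liouville twist.} Choose positive multiples $n_{1}<n_{2}<\cdots$ of $2(p-1)$ with $|n_{i+1}-n_{i}|\leq p^{-n_{i}^{2}}$. Put
\[
\lambda=-\lim n_{i}\in\ZZ_{p},\qquad\psi_{0}=\exp(\lambda\log\chi),\qquad\psi=\psi_{0}\exp(\eta).
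\]
The Sen weight of $\psi$ is $\lambda+a\notin\QQ_{p}$. So $s=0$ and $B_{\dR}^{+}(\psi)^{G}=0$.

For a character $\psi'$, let $\mathcal{K}(\psi')$ be the cone of
\[
\RG\big(G,\cO(D^{(q_{2})})(\psi')\big)\to\RG\big(G,\cO(D^{(q_{3})})(\psi')\big).
\]
By Lemma~\ref{lem:exh}, $\Ho^{1}(D^{(q_{2})},\cO)=0$. The Mayer--Vietoris sequence therefore shows that the cone does not change if we remove $D^{q_{4}}$ from both discs. What remains lies in $V$, so $\mathcal{K}(\psi)\cong\mathcal{K}(\psi_{0})$. Since $\cO(D^{(q_{3})})(\psi)^{G}=0$, the group $\Ho^{0}\mathcal{K}(\psi)$ embeds into $\Ho^{1}(G,B_{\dR}^{(q_{2}),+}(\psi))$. It remains to show that $\Ho^{0}\mathcal{K}(\psi_{0})$ is infinite-dimensional.

Let $\Phi=\sum c_{i}t^{n_{i}}$, with $c_{i}\in\QQ_{p}$, converge for $|t|<\rho_{q_{3}}$. Its coboundary in the twist by $\psi_{0}$ is
\[
g\mapsto\sum_{i}c_{i}\big(\exp((\lambda+n_{i})\log\chi(g))-1\big)t^{n_{i}}.
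\]
As $|\lambda+n_{i}|\leq p^{-n_{i}^{2}}$, this converges for all $t$, uniformly in $g$. So $\Phi$ defines a class in $\Ho^{0}\mathcal{K}(\psi_{0})$. If this class vanishes, then $\Phi$ extends to $D^{(q_{2})}$, and is thus bounded on $D^{(q_{3})}$.

On $D^{(q_{3})}$, the function $|t|$ takes every value $\rho<\rho_{q_{3}}$. At a point with $|t|=\rho\notin p^{\QQ}$ we have $|\Phi|=\max_{i}|c_{i}|\rho^{n_{i}}$. Hence the class of $\Phi$ can vanish only if $\Phi$ is a bounded power series. The convergent series of the above shape form an infinite-dimensional space modulo the bounded ones. \qed

\section{Cohomology of period structure sheaves}\label{sec:sheaves}

\subsection{Definitions}

Let $f\colon X\to\TT^{d}$ be as in Theorem~\ref{thmD}, and put $R=\cO(X)$. The cover $\widetilde{X}_{C}\to X$ is a torsor under $\mathcal{G}=\ZZ_{p}(1)^{d}\rtimes G$.

Let $S$ be an affinoid perfectoid over $\widetilde{X}_{C}$, and let $Y_{S}$ be the relative version of $Y$ for its tilt. For rational $q>1$, define the affinoid
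\[
\cP^{q}(S)=\big\{|\xi|\leq p^{-q},\ |T_{i}-[T_{i}^{\flat}]|\leq p^{-q}\text{ for all }i\big\}\subset Y_{S}\times_{\QQ_{p}}\TT^{d}_{\QQ_{p}}.
\]
Its ring of functions is $\BB_{\dR}^{q,+}(S)\langle(T-[T^{\flat}])/p^{q}\rangle$, in the notation of \cite{Wie}. Since $|x-1|\leq|\xi|$, it does not depend on the choice of the roots $T_{i}^{\flat}$. Put
\[
\OB_{\dR}^{(q),+}(S)=\varprojlim_{q'>q}\cO(\cP^{q'}(S))\qquad(q\geq1).
\]

The argument for Fact~\ref{fact:perf} shows that $\BB_{\dR}^{q,+}$ has exact \v{C}ech complexes on affinoid perfectoids. Exactness survives the completed tensor product with a Tate algebra. It also survives the limit over $q'$, whose transition maps have dense image. Thus $\OB_{\dR}^{(q),+}$ defines a sheaf on $X_{\text{pro\'et}}$, and its cohomology is the continuous $\mathcal{G}$-cohomology of its sections over $\widetilde{X}_{C}$. The same holds for
\[
\OB_{\dR}^{(q)}=\OB_{\dR}^{(q),+}[1/t]\qquad\text{and}\qquad\OB_{\pdR}^{(q)}=\OB_{\dR}^{(q)}[\log t].
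\]
By the local description in \cite{Wie}, the colimits over $q$ are $\OB_{\dR}^{\dagger}$ and $\OB_{\pdR}^{\dagger}$.

As in \cite[Proposition 6.16]{Sch13} and \cite{Wie}, we compute first over $X_{C}$ and then descend to $X$.

\subsection{A local description}

Let $q>1+u(k)$ be rational, so that $k\subset B_{\dR}^{q,+}$. Put $y_{i}=[T_{i}^{\flat}]$ and $w_{i}=y_{i}/T_{i}$, and set
\[
N^{q}=\widehat{\bigoplus}_{\alpha\in(\ZZ[1/p]\cap[0,1))^{d}}B_{\dR}^{q,+}\big\langle(w-1)/p^{q}\big\rangle\,y^{\alpha}.
\]
The group $G$ acts on the coefficients. The $i$th generator $\gamma_{i}$ of $\ZZ_{p}(1)^{d}$ multiplies $w_{i}$ by $x$ and $y^{\alpha}$ by $x^{\alpha_{i}}$.

\begin{lem}\label{lem:local}
There is a $q_{f}\geq1+u(k)$ such that, for all rational $q>q_{f}$, there are compatible $\mathcal{G}$-equivariant isomorphisms $\cO(\cP^{q}(\widetilde{X}_{C}))\cong R\hot_{k}N^{q}$. If $f$ has good reduction, one can take $q_{f}=1+u(k)$.
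\end{lem}

\begin{proof}
For $X=\TT^{d}$ this follows from $\BB_{\dR}^{q,+}(\widetilde{\TT}^{d}_{C})=B_{\dR}^{q,+}\langle y^{\pm1/p^{\infty}}\rangle$.

In general, consider the spatial diamond $\mathcal{Q}^{q}=\cP^{q}(\widetilde{\TT}^{d}_{C})^{\diamond}/\mathcal{G}$. It has two maps $a,b$ to $\TT^{d,\diamond}$. The first comes from the projection $Y_{S}^{\diamond}\to S^{\diamond}$. The second is given by the coordinates $T_{i}$ and the embedding $k\subset B_{\dR}^{q,+}$.

The pullbacks of $a^{*}X$ and $b^{*}X$ to $\cP^{q}(\widetilde{\TT}^{d}_{C})$ are the \'etale spaces $\cP^{q}(\widetilde{X}_{C})$ and $\cP^{q}(\widetilde{\TT}^{d}_{C})\times_{\TT^{d}}X$. The latter has ring of functions $R\hot_{k}N^{q}$. An analytic adic space and its diamond have the same \'etale site \cite[Lemma 15.6]{Sch17}. It therefore suffices to find compatible isomorphisms $a^{*}X\cong b^{*}X$ over the $\mathcal{Q}^{q}$.

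The limit $\varprojlim_{q}\mathcal{Q}^{q}$ is the locus where $\xi=0$ and $T=[T^{\flat}]$, and $a=b$ there. By \cite[Proposition 11.23]{Sch17}, the category of qcqs \'etale objects over a cofiltered limit of spatial diamonds is the colimit of those at finite stages. So the isomorphism exists for $q\gg0$.

Now let $f$ have good reduction, and let $q>1+u(k)$. A map from an affinoid perfectoid $\Spa(A,A^{+})$ to $\mathcal{Q}^{q}$ gives two untilts $A_{a}$ and $A_{b}$, and maps from $k^{\circ}\langle T^{\pm1}\rangle$ to $A_{a}^{+}$ and $A_{b}^{+}$. Since $|T_{i}-[T_{i}^{\flat}]|<1$, both induce the same map
\[
\kappa[T^{\pm1}]\to A_{a}^{+}/A_{a}^{\circ\circ}=A^{+}/A^{\circ\circ}=A_{b}^{+}/A_{b}^{\circ\circ}.
\]
The rings $A_{a}^{+}$ and $A_{b}^{+}$ are henselian along their topologically nilpotent elements. So lifts of $a$ to $X$, and lifts of $b$ to $X$, both correspond to lifts of this map to the special fibre. This identifies $a^{*}X$ with $b^{*}X$.
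\end{proof}

\subsection{The cohomology over $X_{C}$}

\begin{lem}\label{lem:geom}
Let $q\geq q_{f}$. The cohomology of the cone of
\[
R\hot_{k}B_{\dR}^{(q),+}\to\RG\big(\ZZ_{p}(1)^{d},\OB_{\dR}^{(q),+}(\widetilde{X}_{C})\big)
\]
is killed by $t$. The same holds when both modules are replaced by the modules of continuous maps from a profinite set into them.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:local} and the Koszul complex of the $\gamma_{i}-1$. Let $q'>q$ be rational, and drop the index $i$. The polynomials $e_{l}=\prod_{0\leq\nu<l}(w-x^{\nu})$ have norm $p^{-q'l}$ and form an orthogonal basis of $B_{\dR}^{q',+}\langle(w-1)/p^{q'}\rangle$. One computes
\begin{align*}
(\gamma-1)e_{l}&=(x^{l}-1)\,w\,e_{l-1},\\
(x^{\alpha}\gamma-1)e_{l}&=(x^{\alpha+l}-1)e_{l}+x^{\alpha+l-1}(x^{l}-1)e_{l-1}.
\end{align*}

Let $\alpha\notin\ZZ$. By \eqref{eq:abs}, we have on $D^{q'}$
\[
|x^{\alpha+l}-1|\geq|x_{1}-1|=p^{-1/(p-1)},\qquad|x^{l}-1|\leq|l|\,p^{-q'-1/(p-1)}.
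\]
So $x^{\alpha}\gamma-1$ is an invertible diagonal operator times $1+J$, where $Je_{l}$ is a multiple of $e_{l-1}$ with $\|Je_{l}\|\leq|l|\,\|e_{l}\|$. Thus $\|J\|\leq1$ and $\|J^{p}\|\leq p^{-1}$. Hence $x^{\alpha}\gamma-1$ has an inverse of norm at most $p^{1/(p-1)}$. This bound is uniform, so the completed sum of the terms of $N^{q'}$ with $\alpha\neq0$ contributes nothing.

For $\alpha=0$, pass to the limit over $q'>q$. We have $x^{l}-1=lt\upsilon_{l}$ with $|\upsilon_{l}|=1$ on $D^{(1)}$. So $\gamma_{i}-1=t\delta_{i}$, where $\delta_{i}e_{l}(w_{i})=l\upsilon_{l}w_{i}e_{l-1}(w_{i})$. The function $w_{i}$ is a unit, and division by $l$ does not affect convergence on an open polydisc. Hence $\delta_{i}$ is surjective, and its kernel consists of the series which do not involve $w_{i}$.

By induction on $d$, the Koszul complex of the $\delta_{i}$ resolves $R\hot_{k}B_{\dR}^{(q),+}$. The Koszul complex of the $t\delta_{i}$ has the same cocycles, and its coboundaries are multiplied by $t$. This proves the first claim. The argument applies unchanged to series whose coefficients are continuous maps on a profinite set.
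\end{proof}

\subsection{Proof of Theorem~\ref{thmD}}

By Lemma~\ref{lem:geom} and the Hochschild--Serre double complex for $\mathcal{G}$,
\[
\RG(X_{\text{pro\'et}},\OB_{\dR}^{(q)})=\varinjlim_{j}\RG\big(G,R\hot_{k}t^{-j}B_{\dR}^{(q),+}\big).
\]
Since $q\geq1+u(k)$, Theorems~\ref{thmA} and~\ref{thmB} show that the cochains $1$ and $\log\chi$ define a quasi-isomorphism from $k\oplus k[-1]$ to the complex of continuous cochains of $t^{-j}B_{\dR}^{(q),+}$. Both are complexes of Fr\'echet spaces over $k$.

The Banach space $R$ has an orthonormal basis for a suitable norm, as $k$ is discretely valued. So $R\hot_{k}-$ preserves exact complexes of Fr\'echet spaces and commutes with forming cochains. We conclude that
\[
\RG(X_{\text{pro\'et}},\OB_{\dR}^{(q)})\cong R\oplus R\log\chi\,[-1].
\]
In particular, the cup product with $\log\chi$ is an isomorphism from $\Ho^{0}$ to $\Ho^{1}$. The filtration argument of \S\ref{subsec:proofA} now gives $\RG(X_{\text{pro\'et}},\OB_{\pdR}^{(q)})\cong R$. \qed

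\begin{thebibliography}{99}

\bibitem{ALRS} J. Ansch\"utz, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and P. Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem{BR} M. Baker and R. Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Math. Surveys Monogr. 159, AMS, 2010.

\bibitem{Ber} L. Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002).

\bibitem{CC} F. Cherbonnier and P. Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998).

\bibitem{Clark} D. N. Clark, \emph{A note on the $p$-adic convergence of solutions of linear differential equations}, Proc. Amer. Math. Soc. 17 (1966).

\bibitem{ColA} P. Colmez, \emph{Conducteur d'Artin d'une repr\'esentation de de Rham}, Ast\'erisque 319 (2008), 187--212.

\bibitem{ColB} P. Colmez, \emph{Espaces vectoriels de dimension finie et repr\'esentations de de Rham}, Ast\'erisque 319 (2008), 117--186.

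\bibitem{CGN} P. Colmez, S. Gilles and W. Nizio{\l}, \emph{Une conjecture $C_{\mathrm{st}}$ pour la cohomologie \`a support compact}, arXiv:2511.14675.

\bibitem{FS} L. Fargues and P. Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem{FM} J. Fresnel and M. Matignon, \emph{Sur les espaces analytiques quasi-compacts de dimension $1$ sur un corps valu\'e complet ultram\'etrique}, Ann. Mat. Pura Appl. 145 (1986).

\bibitem{FvdP} J. Fresnel and M. van der Put, \emph{Rigid analytic geometry and its applications}, Progr. Math. 218, Birkh\"auser, 2004.

\bibitem{GW} H. Gao and Y. Wang, \emph{Galois representations over convergent de Rham period ring}, arXiv:2604.21605.

\bibitem{Ked} K. S. Kedlaya, \emph{Noetherian properties of Fargues--Fontaine curves}, Int. Math. Res. Not. (2016).

\bibitem{Por} G. Porat, \emph{Locally analytic vector bundles on the Fargues--Fontaine curve}, arXiv:2204.11354.

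\bibitem{Sch13} P. Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1.

\bibitem{Sch17} P. Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem{Sen} S. Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980/81).

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{Tate} J. Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem{Wie} F. Wiersig, \emph{Galois and pro-\'etale cohomology of overconvergent de Rham period rings}, arXiv:2309.13769.

\end{thebibliography}

\end{document}
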